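# Provenance Size and Rewritability for Description Logics and Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiring provenance is usually stored as a circuit or a formula. We determine which recursive and ontology-mediated queries admit small representations of this kind. Over every absorptive semiring, a possibly infinite union of conjunctive queries has polynomial-size provenance formulas if and only if finitely many of its members already give its provenance. This covers all Datalog programs, which answers a question of Fan, Koutris and Roy, and it covers the provenance semantics of Bourgaux, Ozaki and Peñaloza for lightweight description logics. For guarded ontologies, including those in $\mathcal{ALCHI}$, Boolean provenance has polynomial-size formulas, skew circuits or circuits exactly when the query is rewritable into a union of conjunctive queries, linear Datalog or Datalog, respectively. For unions of conjunctive queries, we determine the optimal Boolean circuit size on every database up to a polylogarithmic factor. Finally, we show that $\mathcal{ELHI}^n_\bot$ has polynomial-size provenance circuits over all absorptive semirings. All lower bounds are unconditional.

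## 1 Introduction

Description logics (DLs) are used to query data in the presence of an ontology. The standard way to evaluate such an *ontology-mediated query* (OMQ) is to rewrite it into a database language: a union of conjunctive queries (UCQ), a linear Datalog program, or an arbitrary Datalog program. Each of these rewritings may fail to exist (Bienvenu et al. 2014).

Users often want to know the cost of an answer, its confidence, or the facts responsible for it. *Semiring provenance* (Green et al. 2007) provides this information by annotating facts with elements of a commutative semiring. Bourgaux, Ozaki and Peñaloza (2023) carried the framework over to the DL $\mathcal{ELHI}^n_\bot$. Their open directions include absorptive semirings (such as the tropical, Viterbi and Łukasiewicz semirings), methods based on Datalog rewritings, and non-Horn DLs.

Written as a sum of monomials, provenance can be exponentially large. Progress in these directions therefore depends on knowing when it has a small representation. For Datalog over absorptive semirings, polynomial-size circuits always exist (Deutch et al. 2014). Fan, Koutris and Roy (2025) ask for a classification of the programs that have polynomial-size *formulas*, and obtain one for two fragments.

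A rewriting yields a small representation of provenance. In this work we prove the converse: small representations exist only when a rewriting does, even if they may be chosen separately for each database. Throughout, the ontology and the query are fixed, and size is measured in terms of the data.

The paper is structured as follows.

- In Section 2, we define queries, provenance and circuits.
- In Section 3, we extract tree decompositions from arbitrary provenance circuits while keeping track of multiplicities (Lemmas 1 and 2).
- In Section 4, we show that polynomial-size formulas are equivalent to boundedness over every absorptive semiring (Theorem 3). This classifies all Datalog programs (Corollary 4).
- In Section 5, we study Boolean provenance.
  - For guarded OMQs, provenance size characterizes rewritability into UCQs, linear Datalog and Datalog (Theorem 5).
  - For UCQs, a greedy algorithm finds a nearly optimal circuit on every database (Theorem 7 and Corollary 8).
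- In Section 6, we show that Theorem 3 applies to $\mathcal{ELHI}^n_\bot$ (Proposition 9), and that this logic always has polynomial-size circuits (Theorem 11).
- In Sections 7 and 8, we discuss related work and open questions.

The main text explains the ideas. Complete proofs are in Appendices A–D.

## 2 Preliminaries

### 2.1 Queries and Their Provenance

**Patterns.** Fix a finite relational signature and a finite set of elements called *constants*. All other elements are *ordinary*. A *database* (or ABox) is a finite set of facts, and a *pattern* is a finite multiset of facts. We write $\mathrm{el}(P)$ for the set of ordinary elements of $P$. We read a pattern both as a monomial whose indeterminates are facts, and as a Boolean conjunctive query (CQ) with variables $\mathrm{el}(P)$.

Maps between elements fix the constants and preserve multiplicities. A pattern is *over* $D$ if all its facts belong to $D$. A map $h$ is a *match* of $P$ in $D$ if $h(P)$ is over $D$. We then say that $P$ *maps to* $D$.

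A *tree decomposition* of $P$ is a rooted tree with a *bag*, a subset of $\mathrm{el}(P)$, at each node. The ordinary elements of each fact must lie in one bag, and the nodes containing a given element must be connected.

**Queries.** A *query* is an arbitrary set $\mathcal Q$ of patterns. We put
$$\mathcal Q[D]=\{h(P)\mid P\in\mathcal Q,\ h\text{ a match of }P\text{ in }D\}.$$

**Provenance.** A commutative semiring $\mathbb K=(K,\oplus,\otimes,0,1)$ is *absorptive* if $1\oplus a=1$ for all $a$. It is then ordered by $a\le b$ iff $a\oplus b=b$, and satisfies $a\otimes b\le a$. A *valuation* $\nu:D\to K$ extends multiplicatively to monomials over $D$.

By Dickson's lemma, a set $S$ of monomials over $D$ has finitely many minimal members under divisibility. Their sum, written $\nu(S)$, is the least upper bound of the values of all members of $S$. The *provenance* of $\mathcal Q$ is $\nu(\mathcal Q[D])$. We call $\mathcal Q$ *bounded over* $\mathbb K$ if some finite $\mathcal Q_0\subseteq\mathcal Q$ has the same provenance for all $D$ and $\nu$.

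Let $y$ be a map on the elements of $D$ and $\nu$ a valuation of a database $B$. Define a valuation $y^*\nu$ of $D$ by sending $f$ to $\nu(y(f))$ if $y(f)\in B$, and to $0$ otherwise. Composing matches with $y$ gives
$$(y^*\nu)(\mathcal Q[D])\le\nu(\mathcal Q[B]).\tag{1}$$

### 2.2 Circuits

A *circuit over* $D$ is an acyclic circuit with one output, binary $\oplus$- and $\otimes$-gates, and input gates labelled by $0$, $1$ or facts of $D$. It is a *formula* if it is a tree. It is *skew* if every $\otimes$-gate has an input gate as a child. Skew circuits correspond to monotone branching programs.

A *parse tree* of a gate is obtained by unfolding the circuit below it, keeping one child of each $\oplus$-gate and both children of each $\otimes$-gate, so that no leaf is labelled $0$. Its monomial is the product of its leaves. We write $\mathrm{Mon}(g)$ for the set of these monomials, and $\mathrm{Mon}(F)$ when $g$ is the output of $F$. Over an absorptive semiring, $F$ evaluates to $\nu(\mathrm{Mon}(F))$.

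We say that $F$ *computes* $\mathcal Q$ on $D$ over $\mathbb K$ if $\nu(\mathrm{Mon}(F))=\nu(\mathcal Q[D])$ for every valuation $\nu$. A query *has polynomial circuits* if, for some integer $c$, it is computed on every $D$ by a circuit with at most $(|D|+2)^c$ gates. The same terminology applies to formulas and skew circuits. No uniformity is assumed.

## 3 Tree Decompositions from Provenance Circuits

A circuit may use a fact many times, and may produce monomials that are later absorbed. Its parse trees therefore need not resemble query plans. We show that, as far as any fixed finite test can tell, they do.

A *test* consists of a finite non-empty set $E$ of elements containing the constants, a finite commutative monoid $G$, and a map $w$ from the facts with arguments in $E$ to $G$. Extend $w$ multiplicatively and put
$$\mathrm{val}(P)=\{w(y(P))\mid y:\mathrm{el}(P)\to E\},\qquad \mathrm{val}(F)=\bigcup_{M\in\mathrm{Mon}(F)}\mathrm{val}(M).$$
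For example, the *Boolean test* of a database $B$ takes $E$ to contain the elements of $B$, $G=(\{0,1\},\cdot)$, and $w(f)=1$ iff $f\in B$. Then $1\in\mathrm{val}(P)$ iff $P$ maps to $B$.

A *lift* of a pattern $M$ consists of a pattern $P$, a map $\pi:\mathrm{el}(P)\to\mathrm{el}(M)$ with $\pi(P)=M$, and a tree decomposition of $P$ such that $\pi$ is injective on each bag. The image of a bag under $\pi$ is its *shadow*.

**Lemma 1.** *Fix an integer $k$ and a test. For every circuit $F$ with $s\ge2$ gates, one can assign to each gate $g$ a set $L(g)$ of $O(\log^k s)$ elements so that the following holds. If a parse tree $t$ of $F$ has a monomial $M$ with $|\mathrm{el}(M)|\le k$, then $M$ has a lift $P$ with decomposition tree $t$ such that:*

1. *the shadow at each occurrence of a gate $g$ is contained in $L(g)$;*
2. *the bag of each leaf is contained in the bag of its parent, if there is one;*
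3. *$\mathrm{val}(P)\subseteq\mathrm{val}(F)$.*

The sets $L(g)$ do not depend on the parse tree. We exploit this by hiding a database among many copies of itself, so that some copy meets each $L(g)$ in few elements.

For a database $A$, each map $x:\mathrm{el}(A)\to\{1,\dots,m\}$ gives a *copy* of $A$, obtained by renaming $v$ to $(v,x(v))$. The *blow-up* $A^m$ is the union of these copies. If $r$ bounds the arities, then $|A^m|\le|A|m^r$.

The *unravelling* $\mathrm{Unr}_\ell(A)$ has as ordinary elements the non-empty repetition-free sequences over $\mathrm{el}(A)$ of length at most $\ell$. Let $\mathrm{last}$ send a sequence to its last entry. A fact $f$ belongs to $\mathrm{Unr}_\ell(A)$ if $\mathrm{last}(f)\in A$ and its ordinary elements are prefixes of one sequence.

**Lemma 2.** *Fix a database $A$, an integer $\ell$ and a test. For each $m$, let $F_m$ be a circuit over $A^m$ with $O(m^\ell)$ gates. For all large $m$ there is a copy of $A$, which we identify with $A$, such that every $M\in\mathrm{Mon}(F_m)$ over $A$ has a lift $(P,\pi)$ with $\mathrm{val}(P)\subseteq\mathrm{val}(F_m)$ and bags of size at most $\ell$. Moreover:*

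1. *if the $F_m$ are skew, the decomposition tree can be chosen to be a path;*
2. *if the $F_m$ are formulas, $P$ can be chosen to have a match $y$ in $\mathrm{Unr}_\ell(A)$ with $\mathrm{last}\circ y=\pi$.*

## 4 Provenance Formulas in Absorptive Semirings

**Theorem 3.** *For every absorptive semiring $\mathbb K$ and every query $\mathcal Q$, the following are equivalent.*

1. *$\mathcal Q$ is bounded over $\mathbb K$.*
2. *$\mathcal Q$ is computed over $\mathbb K$ by circuits of depth $O(\log(|D|+2))$.*
3. *$\mathcal Q$ has polynomial formulas over $\mathbb K$.*

The difficulty in proving (3)⇒(1) is that $\mathbb K$ may be infinite and may satisfy arbitrary further identities. We handle these through the set of monomials that lie below the provenance under all valuations. This set is closed under multiples, so a finite test recognizes it. Lemma 2 then reduces the query to patterns of bounded depth, and these have a finite basis.

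A Datalog program with a goal fact defines a query, whose patterns are the multisets of leaves of its derivation trees over all databases. Its provenance is that of Green et al. (2007). A target predicate with arguments gives finitely many such queries, one for each equality pattern among its arguments and the constants of the program, with the arguments treated as constants.

Finitely many patterns come from trees of bounded height. Conversely, trees of bounded height give finitely many patterns up to renaming. This yields the classification sought by Fan et al. (2025).

**Corollary 4.** *A Datalog program has polynomial formulas over an absorptive semiring $\mathbb K$ if and only if its naive evaluation over $\mathbb K$ reaches the final value of the target predicate within a number of rounds independent of the input.*

## 5 Provenance in the $\mathsf{PosBool}[\mathsf X]$ Semiring

In this section there are no constants. Computing provenance in $\mathsf{PosBool}[\mathsf X]$ amounts to computing it over the Boolean semiring $\mathbb B$, so our circuits are arbitrary monotone Boolean circuits.

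### 5.1 Guarded Ontologies

A *guarded OMQ* consists of a data signature, a Boolean UCQ $q$, and a finite set $\mathcal O$ of guarded first-order sentences in which equality occurs only in trivial guards $x=x$. This includes $\mathcal{ALCHI}$ and $\mathcal{ELHI}^n_\bot$ TBoxes.

A database $D$ over the data signature is *positive* if $\mathcal O\cup D\models q$, and *negative* otherwise. A pattern is positive if its set of facts is. If a positive pattern maps to $D$, then $D$ is positive.

We identify the OMQ with the set of positive databases. Its provenance on $D$ is then the Boolean function that recognizes the positive subsets of $D$, that is, the pinpointing formula for a static TBox. For satisfiable $\mathcal{ELHI}^n_\bot$ ontologies with the TBox annotated by $1$, this is the $\mathsf{PosBool}[\mathsf X]$-provenance of Bourgaux et al. (2023, Section 7.1). A *rewriting* is a query that holds on exactly the positive databases. A Datalog program is *linear* if each rule body has at most one intensional atom.

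**Theorem 5.** *Over $\mathbb B$, a guarded OMQ has*

1. *polynomial formulas if and only if it has a UCQ rewriting;*
2. *polynomial skew circuits if and only if it has a linear Datalog rewriting;*
3. *polynomial circuits if and only if it has a Datalog rewriting.*

Part 1 is an instance of Theorem 3. For the other parts, we use Lemma 2 to show that every positive database has a positive homomorphic preimage of bounded pathwidth or treewidth. Since tests must be finite, we need the following lemma.

**Lemma 6.** *Fix a guarded OMQ and an integer $\ell$. Let $\mathcal C$ be a non-empty class of negative databases, closed under disjoint unions, whose members have tree decompositions with bags of size at most $\ell$. Then there is a single negative database to which all members of $\mathcal C$ map.*

### 5.2 The Case of UCQ-Rewritable Queries

For finite queries we can say how large the circuit must be on each database. Let $\mathcal Q$ be finite, and let each of its patterns have at most $k$ elements. Let $W$ be a non-empty family of sets of at most $k$ elements, closed under subsets.

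A match $h$ of some $P\in\mathcal Q$ is *$W$-local* if $P$ has a tree decomposition such that $h$ sends every bag onto a member of $W$. We say that $W$ *covers* $D$ if, for every $M\in\mathcal Q[D]$, some $W$-local match uses only facts of $M$. Let $\mathrm{cov}(D)$ be the least size of a cover.

**Theorem 7.** *For a finite query $\mathcal Q$ and every database $D$ with $|D|\ge2$, the smallest circuit computing $\mathcal Q$ on $D$ over $\mathbb B$ has size $\Omega(\mathrm{cov}(D)/\log^{k^2}|D|)$. A circuit of size $O(\mathrm{cov}(D))$ can be constructed in polynomial time.*

A CQ $q$ is *self-join-free* if no relation symbol occurs twice in it. Assuming that it has at least one variable, its *entropic width* is
$$\mathrm{entw}(q)=\sup_X\ \frac{\min_T\max_{U\text{ bag of }T}H(X_U)}{\max_{f\in q}H(X_{\mathrm{el}(f)})}.$$
Here $T$ ranges over tree decompositions of $q$, and $H$ is Shannon entropy. The supremum is over finitely supported random assignments $X$ to the variables for which the denominator is non-zero.

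**Corollary 8.** *Let $q$ be self-join-free and let $\mathbb K$ be absorptive with $0\ne1$. The worst-case size of an optimal circuit for $q$ over $\mathbb K$, on databases with at most $N$ facts, is $N^{\mathrm{entw}(q)+o(1)}$.*

## 6 Computing Provenance for $\mathcal{ELHI}^n_\bot$ in Absorptive Semirings

We recall the semantics of Bourgaux et al. (2023). A TBox in normal form consists of role inclusions, axioms with $\bot$ on the right, and axioms
$$A\sqsubseteq B,\qquad A\sqcap A'\sqsubseteq B,\qquad A\sqsubseteq\exists R,\qquad \exists R.A\sqsubseteq B.$$
Here $A,A'$ are concept names or $\top$, $B$ is a concept name, and roles may be inverted.

An interpretation assigns to each predicate a set of annotated tuples, and $\top$ holds everywhere with annotation $1$. Conjunctions, existential restrictions and query matches multiply annotations. An inclusion annotated with $\kappa$ requires that a tuple with annotation $\kappa'$ on its left occurs with annotation $\kappa\otimes\kappa'$ on its right. The provenance of a Boolean CQ $q$ is the sum of the annotations with which $q$ holds in all models.

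For satisfiable ontologies, these are the annotations with which $q$ holds in the *canonical model*. It is built by the oblivious chase, which ignores the axioms with $\bot$. Its annotations are products of input annotations, so one may compute with monomials and evaluate them afterwards (Bourgaux et al. 2023, Sections 4.2 and 5.4).

Fix a TBox in normal form, drop its axioms with $\bot$, and fix $q$. The individuals of $q$ are our constants. Annotate each assertion by itself. Annotate each axiom $\alpha$ either by $1$ or by a nullary fact $z_\alpha$; in the second case it is in force when $z_\alpha\in D$. Let $\mathrm{Ent}(D)$ be the set of monomials with which $q$ is entailed. On consistent ABoxes, the provenance in an absorptive semiring is $\nu(\mathrm{Ent}(D))$.

**Proposition 9.** *The query $\mathcal Q=\bigcup_D\mathrm{Ent}(D)$ satisfies $\mathcal Q[D]=\mathrm{Ent}(D)$ for every $D$.*

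Hence Theorem 3 applies to this semantics. It also holds with all three conditions restricted to consistent ABoxes (see the end of Appendix B). The outcome depends on the semiring.

**Example 10.** Take the axioms $\exists R.B\sqsubseteq B$, $A\sqcap B\sqsubseteq C$ and $A\sqcap A\sqsubseteq C$, annotated by $1$, and $q=C(a)$. Over $\mathbb B$, the provenance is $C(a)\vee A(a)$.

Over the tropical semiring, give $A(a)$ cost $1$, and add an $R$-path of length $n$ from $a$ to an instance of $B$, all at cost $0$. The provenance is $1$, and only a monomial of degree $n+2$ attains it. The query is thus unbounded and has no polynomial tropical formulas.

Circuits, in contrast, are always small.

**Theorem 11.** *For every fixed $\mathcal{ELHI}^n_\bot$ TBox in normal form and Boolean CQ, one can construct from $D$, in polynomial time, a circuit that evaluates to $\nu(\mathrm{Ent}(D))$ in every absorptive semiring under every valuation $\nu$.*

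An anonymous element can use the annotation that created it several times. This produces sums of the form $\bigoplus_i\kappa_i^e$, which in general differ from $(\bigoplus_i\kappa_i)^e$. We therefore rewrite into rules whose premises carry exponents, and show that only polynomially many exponents arise.

## 7 Related Work on the Size of Provenance

**Provenance circuits.** Fan et al. (2025) prove the formula dichotomy for basic chain programs, and for monadic connected linear programs over $\otimes$-idempotent absorptive semirings. Fan, Koutris and Zhao (2024) obtain the entropic-width bound for tropical circuits; over $\mathbb B$, their lower bound requires multilinear circuits. Berkholz and Vinall-Smeeth (2025) prove lower bounds for factorised representations of join results. Theorem 7 and Corollary 8 place no restriction on the monotone circuit. The upper bound in Corollary 8 is known, and we reprove it with the greedy argument of Abo Khamis et al. (2017).

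**Monotone complexity.** Lemma 1 adapts the approximation method of Razborov (1985). Blow-ups tested against random colourings are familiar from lifting theorems (Raz and McKenzie 1999; Garg et al. 2018), including those proved with sunflowers (Lovett et al. 2022; de Rezende and Vinyals 2025).

Two special cases of our results can be derived from earlier work. Lifting yields Theorem 5(3) for OMQs that are complements of finite-template constraint satisfaction problems; see Cavalar and Oliveira (2023) for Boolean templates. The case $\mathbb K=\mathbb B$ of Theorem 3 follows from the reduction of Rossman (2017) and the formula bounds of Kush and Rossman (2020). Example 10 shows that the general theorem does not follow by passing to the Boolean query.

**Rewritability.** Monotone lower bounds have been used to refute Datalog rewritability (Feder and Vardi 1998; Cuenca Grau et al. 2013). Theorem 5 shows that such a lower bound exists whenever a guarded OMQ is not rewritable. Our construction of programs from types is in the tradition of canonical Datalog programs (Feder and Vardi 1998; Bodirsky et al. 2021). Lemma 6 is a form of restricted duality. For such dualities, and for the well-quasi-ordering argument in Appendix B, see Nešetřil and Ossona de Mendez (2012).

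## 8 Conclusions and Future Work

We showed that small provenance representations characterize rewritability. For formulas this holds for all queries and all absorptive semirings. For skew circuits and circuits it holds for the Boolean provenance of all guarded OMQs.

Two questions remain for $\mathcal{ELHI}^n_\bot$. We do not know whether boundedness over the tropical semiring is decidable. Also, the proof of Theorem 11 uses a finite basis argument and gives no bound in terms of the TBox, so it leaves the combined complexity open.

## A Proofs for Section 3

### A.1 Proof of Lemma 1

Let $n=|E|$, order the ordinary elements linearly, and let $p\ge2$ be an integer chosen below. Hidden constants depend only on $k$ and the test.

**Terms and flowers.** A *term* is a pair $(U,\tau)$, where $U$ is a set of at most $k$ ordinary elements and $\tau:E^U\to2^G$. Its *shape* is obtained by renaming $U$ to $\{1,\dots,|U|\}$ in increasing order. There are $O(1)$ shapes. The *projection* of $(U,\tau)$ to $C\subseteq U$ is $(C,\tau')$, where $\tau'(\beta)$ is the union of $\tau(\beta')$ over all extensions $\beta'$ of $\beta$.

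A *flower* consists of $p$ distinct terms of the same shape whose sets contain a common *core* $C$ at the same positions and have pairwise disjoint *petals* $U\setminus C$. These terms have the same projection to $C$. *Plucking* the flower replaces them by this projection.

By the sunflower lemma (Erdős and Rado 1960), among more than $j!(a-1)^j$ sets of size $j$ there are $a$ whose pairwise intersections coincide. For $a=2^kp$, at least $p$ of these contain the common intersection at the same positions. Hence a set of terms without flowers has size $O(p^k)$.

**Terms of a gate.** We define sets $T'(g)$ and $T(g)$ from the inputs upwards.

- If $g$ is a fact $f$ with $|\mathrm{el}(f)|\le k$, then $T'(g)$ consists of $(\mathrm{el}(f),\ \beta\mapsto\{w(\beta(f))\})$.
- If $g$ is $1$, it consists of the term with empty set and value $\{1_G\}$. For all other inputs it is empty.
- If $g=g_1\oplus g_2$, then $T'(g)=T(g_1)\cup T(g_2)$.
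- If $g=g_1\otimes g_2$, it consists of all terms $(U_1\cup U_2,\ \beta\mapsto\tau_1(\beta|_{U_1})\cdot\tau_2(\beta|_{U_2}))$ with $(U_i,\tau_i)\in T(g_i)$ and $|U_1\cup U_2|\le k$. Sets are multiplied elementwise.

We obtain $T(g)$ from $T'(g)$ by plucking until no flower remains. Each plucking decreases the number of terms, so there are $O(sp^{2k})$ pluckings in total.

Let $L(g)$ be the union of the sets $U$ occurring in $T'(g)$. At an internal gate, these elements occur in $T(g_1)\cup T(g_2)$. Hence $|L(g)|=O(p^k)$.

**Soundness.** Draw a uniformly random map $y$ from the ordinary elements of $F$ to $E$. Call $y$ *good* if, for every plucked flower and every assignment of values to its non-core positions, some petal receives exactly these values. The petals are disjoint, so
$$\Pr[y\text{ is not good}]\le O(sp^{2k})\,n^k\,(1-n^{-k})^p.$$
For $p=\lceil c\log s\rceil$ with $c$ a sufficiently large constant, this is less than $n^{-k}$. Hence every assignment of values to at most $k$ elements extends to a good map.

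If $y$ is good, every term $(U,\tau)$ that ever appears at a gate $g$ satisfies
$$\tau(y|_U)\subseteq\{w(y(M))\mid M\in\mathrm{Mon}(g)\}.$$
Indeed, this holds at the inputs and is preserved by sums and products. Plucking preserves it because goodness gives $\tau'(y|_C)=\bigcup_i\tau_i(y|_{U_i})$, where the $(U_i,\tau_i)$ are the terms of the flower. Consequently,
$$\tau(\beta)\subseteq\mathrm{val}(F)\quad\text{for every term }(U,\tau)\text{ at the output and every }\beta\in E^U.\tag{2}$$

**The lift.** Let $t$ and $M$ be as in the statement. For each node $u$ of $t$, with gate $g$, we construct a pattern $P_u$ and a term $(U_u,\tau_u)\in T(g)$ with $U_u\subseteq\mathrm{el}(M)$. The ordinary elements of $P_u$ will be those of $U_u$ together with fresh elements created in the subtree of $u$, and
$$\tau_u(\beta)=\{w(y(P_u))\mid y:\mathrm{el}(P_u)\to E\text{ extends }\beta\}.\tag{3}$$

At a leaf, let $P'_u$ be its label and $U'_u=\mathrm{el}(P'_u)$. Elsewhere, let $P'_u$ be the product of the patterns $P_v$ of the children $v$ of $u$, and let $U'_u$ be the union of their sets $U_v$. Then $|U'_u|\le k$, and different children have disjoint fresh elements. So $T'(g)$ contains a term on $U'_u$ that satisfies (3) for $P'_u$.

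Follow this term through the pluckings at $g$. It ends as its projection to some $U_u\subseteq U'_u$, which we take as $(U_u,\tau_u)$. Obtain $P_u$ from $P'_u$ by renaming each element of $U'_u\setminus U_u$ to a fresh one. Then (3) holds.

Let $P$ be the pattern at the root, and let $\pi$ undo the renamings, so that $\pi(P)=M$. The bag at $u$ consists of the elements of $P$ that the members of $U'_u$ have become. Its shadow is $U'_u\subseteq L(g)$.

Each fact lies in the bag of its leaf. An element is passed from child to parent until the node where it is renamed, or until the root, so its occurrences are connected. No plucking takes place at an input, which gives item 2. Item 3 follows from (2) and (3). ∎

### A.2 Proof of Lemma 2

Apply Lemma 1 with $k=|\mathrm{el}(A)|$. A uniformly random copy of $A$ contains more than $\ell$ elements of a given set $\Lambda$ with probability at most $(|\Lambda|/m)^{\ell+1}$. Given $O(m^\ell)$ sets of size polylogarithmic in $m$, for large $m$ some copy therefore meets each of them in at most $\ell$ elements.

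Applied to the sets $L(g)$, this gives bags of size at most $\ell$. For skew circuits, delete one leaf child of each $\otimes$-node. By item 2 of Lemma 1, what remains is a path decomposition.

For a formula with $s$ gates, we first rebalance it, following Brent (1974). Partition it into paths by continuing from each gate to a child with a largest subformula. Every branch meets $O(\log s)$ of these paths.

On a path $g_1,\dots,g_{j+1}$, let $c_i$ be the other child of $g_i$. Then $g_i=a_i\otimes g_{i+1}\oplus b_i$, where $(a_i,b_i)$ is $(1,c_i)$ or $(c_i,0)$. Put $(a_{j+1},b_{j+1})=(0,g_{j+1})$. Combine these pairs in a balanced binary tree using the associative operation
$$(a,b)(a',b')=(a\otimes a',\ a\otimes b'\oplus b).$$
The second component at the root is $g_1$. Regard each node of this tree as a block of $O(1)$ gates, and attach the tree of the path starting at $c_i$ below the $i$th leaf.

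The resulting circuit has the same monomials as the formula. Its gates form a tree of $O(s)$ blocks of height $O(\log^2s)$, and each gate reads only from its own block or from descendant blocks. Thus every branch of a parse tree stays within one branch of the block tree.

Apply Lemma 1 to this circuit. For each branch of the block tree, let $\Lambda$ be the union of the sets $L(g)$ over its gates. Choose the copy of $A$ for these $O(s)$ sets. Then the shadows along any branch of the lift contain at most $\ell$ elements in total.

For a node $u$, list the elements of the shadows from the root to $u$ in order of first appearance, breaking ties by the fixed order. The lists of descendants extend this list. For $e\in\mathrm{el}(P)$, take the topmost node whose bag contains $e$, and let $y(e)$ be the prefix of its list that ends in $\pi(e)$. The elements of any bag are sent to prefixes of one list. So $y$ is the required match. ∎

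## B Proofs for Section 4

**Proof of Theorem 3.** A finite query has polynomially many monomials of bounded degree, which gives (1)⇒(2). Unfolding a circuit gives (2)⇒(3).

Assume (3), with exponent $c$. Put $\ell=cr$, where $r$ bounds the arities. For every database $A$, the query has formulas with $O(m^\ell)$ gates on $A^m$. Note that $\ell$ does not depend on $A$.

**Step 1: a finite basis.** Call a pattern *shallow* if its ordinary elements can be arranged in a rooted forest, with at most $\ell$ elements per branch, so that those of each fact lie on one branch. Write $M\preceq M'$ if an injective renaming of $M$ divides $M'$. We claim that this is a well-quasi-order on shallow patterns.

Label each node of the forest with the vector counting the facts of which it is the deepest ordinary element, naming ordinary arguments by their depths. Facts without ordinary elements label an added root. The labels are well-quasi-ordered by Dickson's lemma. By Higman's lemma, applied once per level, the labelled trees are well-quasi-ordered by injections that preserve the root and the parent relation and do not decrease labels. Such an injection witnesses $\preceq$.

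Hence the set of shallow patterns of the form $h(P)$, with $P\in\mathcal Q$, has a finite basis $h_1(P_1),\dots,h_j(P_j)$. Put $\mathcal Q_0=\{P_1,\dots,P_j\}$.

For any database $A$, every monomial over $B=\mathrm{Unr}_\ell(A)$ is shallow. So each member of $\mathcal Q[B]$ is divisible by a member of $\mathcal Q_0[B]$, and
$$\nu(\mathcal Q[B])=\nu(\mathcal Q_0[B])\quad\text{for every valuation }\nu.\tag{4}$$

**Step 2: a finite test.** Fix $P_0\in\mathcal Q$. Let $A$ be its set of facts and let $B=\mathrm{Unr}_\ell(A)$. Define
$$J=\{\mu\text{ over }B\mid \nu(\mu)\le\nu(\mathcal Q[B])\text{ for every }\nu:B\to K\}.$$
By absorption, $J$ is closed under multiples. Let $N\ge1$ bound the exponents in its finitely many minimal members. Capping exponents at $N$ does not affect membership in $J$.

Let $G$ be the monoid of monomials over $B$ with exponents capped at $N$, together with an absorbing element $\infty$. Let $E$ contain the elements of $B$. Put $w(f)=f$ for $f\in B$, and $w(f)=\infty$ otherwise.

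Let $F_m$ be a formula with $O(m^\ell)$ gates that computes $\mathcal Q$ on $A^m$. Suppose that $M'\in\mathrm{Mon}(F_m)$ and that $y'(M')$ is over $B$. Extend $y'$ arbitrarily to $A^m$. For every valuation $\nu$ of $B$, correctness of $F_m$ and (1) give
$$\nu(y'(M'))\le (y'^*\nu)(\mathrm{Mon}(F_m))=(y'^*\nu)(\mathcal Q[A^m])\le\nu(\mathcal Q[B]).$$
Thus $\mathrm{val}(F_m)\subseteq J\cup\{\infty\}$.

**Step 3: the basis suffices.** Choose $m$ and a copy of $A$ by Lemma 2(2). Let $M\in\mathrm{Mon}(F_m)$ be over $A$, with lift $P$ and match $y$ in $B$. Since $w(y(P))\in\mathrm{val}(F_m)\setminus\{\infty\}$, we have $y(P)\in J$. Moreover, $\mathrm{last}(y(P))=M$.

Let $\nu$ be a valuation of $A$, and put $\nu'=\mathrm{last}^*\nu$. By the definition of $J$, then (4), then (1),
$$\nu(M)=\nu'(y(P))\le\nu'(\mathcal Q[B])=\nu'(\mathcal Q_0[B])\le\nu(\mathcal Q_0[A]).$$
Extend $\nu$ by $0$ to $A^m$. Only monomials over $A$ contribute to the value of $F_m$, so
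$$\nu(P_0)\le\nu(\mathcal Q[A^m])=\nu(\mathrm{Mon}(F_m))\le\nu(\mathcal Q_0[A]).$$

Finally, let $h$ be a match of $P_0$ in any database $D$, and let $\eta$ be a valuation of $D$. Taking $\nu=h^*\eta$ and using (1), we get $\eta(h(P_0))\le\eta(\mathcal Q_0[D])$. As $P_0$ and $h$ were arbitrary, $\mathcal Q$ and $\mathcal Q_0$ have the same provenance. ∎

To establish equality on $D$, we used formulas only for blow-ups that map to $D$. The theorem therefore holds relative to any class of databases closed under homomorphic preimages, such as the ABoxes consistent with a given TBox.

## C Proofs for Section 5

A *rooted database* $(P,\bar a)$ is a database with a tuple of distinct elements, which need not occur in $P$. We *glue* two rooted databases with tuples of equal length by taking disjoint copies and identifying the tuples. Write $(P,\bar a)\approx(P',\bar a')$ if gluing any rooted database to the first gives a positive result exactly when gluing it to the second does.

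This equivalence is preserved by passing to corresponding subtuples. Also, replacing a glued piece by an equivalent one preserves the class of the whole, since the remainder can be regarded as a single rooted database.

We use two published results.

- **Finite controllability** (Bárány et al. 2014). If $\varphi$ is a guarded sentence, $q$ is a Boolean UCQ, and $\varphi\wedge\neg q$ has a model, then it has a finite model.
- **Finite index.** For a guarded OMQ, $\approx$ has finitely many classes for each tuple length. Indeed, the positive databases are definable in monadic second-order logic with quantification over sets of elements and of facts, as the complement of an $\mathrm{MMSNP}_2$ class (Bienvenu et al. 2014). Every class so definable has finite index under gluing (Courcelle 1990).

### C.1 Proof of Lemma 6

Let $U\in\mathcal C$. For a tuple $\bar a$ of at most $\ell$ distinct elements of $U$, its *type* $\mathrm{tp}(\bar a)$ records the class of $(U,\bar a)$ and the facts of $U$ on $\bar a$. There are finitely many types, independently of $U$. Introduce a fresh relation $S_\sigma$ for each type $\sigma$.

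Let $\Sigma_U$ assert $S_{\mathrm{tp}()}$ and contain the guarded rules
$$S_{\mathrm{tp}(\bar a)}(\bar x)\to S_{\mathrm{tp}(\bar a')}(\bar x'),\qquad S_{\mathrm{tp}(\bar a')}(\bar x')\to\exists(\bar x\setminus\bar x')\,S_{\mathrm{tp}(\bar a)}(\bar x),\qquad S_{\mathrm{tp}(\bar a)}(\bar x)\to f(\bar x).$$
Here $\bar a$ ranges over the tuples above, $\bar a'$ lists some of its entries in any order, $\bar x$ and $\bar x'$ are the corresponding variables, and $f(\bar a)$ ranges over the facts of $U$ on $\bar a$.

The database $U$ maps to every model of $\Sigma_U$. To see this, descend its tree decomposition. The first rule passes from a bag to its intersection with a child bag, and the second passes on to the child bag.

We next show that $\mathcal O\cup\Sigma_U\cup\{\neg q\}$ has a model. Start with one copy of $U$. For every copy present, every tuple $\bar c$ in it, and every tuple $\bar b$ of $U$ of the same type, glue a new copy of $(U,\bar b)$ along $\bar c$. Do this one copy at a time, fairly, and let $U^\infty$ be the limit. Interpret $S_\sigma$ by the tuples that have type $\sigma$ in some copy. Then $U^\infty$ satisfies $\Sigma_U$: the second rule holds by construction, and the others by the definition of types.

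Every finite stage is negative. Suppose that gluing $(U,\bar b)$ to a negative stage $R$ along $\bar c$ gave a positive database. Since $(U,\bar b)\approx(U,\bar c)$, so would gluing $(U,\bar c)$. But the latter database maps to $R$, by folding the new copy onto the copy that contains $\bar c$. This is a contradiction.

By compactness, $\mathcal O\cup\{\neg q\}$ has a model to which the data facts of $U^\infty$ map. Interpreting each $S_\sigma$ by its image makes this a model of $\Sigma_U$. By finite controllability there is a finite such model. Its data facts form a negative database, which we may choose to depend only on $\Sigma_U$.

Enumerate $\mathcal C$ up to renaming, and let $U_i$ be the disjoint union of its first $i$ members. There are only finitely many possible sets $\Sigma_{U_i}$, so one occurs infinitely often. Every member of $\mathcal C$ maps to the database chosen for that set. ∎

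### C.2 Proof of Theorem 5

Part 1 is Theorem 3 for $\mathbb B$. Unrolling the polynomially many rounds of naive evaluation turns a Datalog rewriting into polynomial circuits. For a linear program these can be made skew, by multiplying the intensional atom of a rule by its data atoms one at a time.

Conversely, suppose there are polynomial circuits (respectively, skew circuits). Choose $\ell$ so that they have $O(m^\ell)$ gates on $A^m$ for every $A$. Call a database *narrow* if it has a tree (respectively, path) decomposition with bags of size at most $\ell$.

**Every positive $A$ has a positive narrow preimage.** The narrow databases that map to $A$ form a non-empty class $\mathcal C$ closed under disjoint unions. Suppose they are all negative, and take $B$ from Lemma 6. Apply Lemma 2 to circuits $F_m$ for $A^m$ and the Boolean test of $B$.

The chosen copy of $A$ is positive, so $F_m$ has a monomial over it. The facts of its lift $P$ form a member of $\mathcal C$. Hence $1\in\mathrm{val}(P)\subseteq\mathrm{val}(F_m)$, and some monomial of $F_m$ maps to $B$. Every monomial of $F_m$ is positive, because $F_m$ accepts its set of facts. Thus $B$ is positive, a contradiction.

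**The program.** Introduce a $j$-ary intensional predicate $I_\sigma$ for each $\approx$-class $\sigma$ with tuple length $j\le\ell$. Consider safe rules with at most $\ell$ variables and head $I_\sigma(\bar x)$. Their bodies consist of a set of data atoms and at most two (respectively, one) intensional atoms $I_{\sigma_i}(\bar x_i)$. No intensional atom repeats a variable.

Include such a rule if gluing representatives of the $\sigma_i$ to its data atoms along the $\bar x_i$ gives a member of $\sigma$, rooted at $\bar x$. This does not depend on the representatives. Add $\mathsf{goal}\leftarrow I_\sigma$ for each class $\sigma$ of positive databases with the empty tuple. The program is finite, and it is linear in the skew case.

By induction on derivations, if $I_\sigma(\bar d)$ is derived on $D$, then some member of $\sigma$ maps to $(D,\bar d)$. So $\mathsf{goal}$ is derived only on positive databases.

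If $D$ is positive, take a positive narrow $P$ that maps to it. Take a decomposition of $P$ with at most two (respectively, one) children per node, and assign each fact to a node whose bag contains its elements. Let $P_u$ consist of the facts assigned to the subtree of $u$. Let $\bar a_u$ list the elements of $P_u$ that lie in the bags of both $u$ and its parent; at the root this tuple is empty.

The facts assigned to $u$, together with the classes of $(P_v,\bar a_v)$ for its children $v$, form the body of a rule for the class of $(P_u,\bar a_u)$. The rule is safe, since each entry of $\bar a_u$ occurs in one of these facts or in some $\bar a_v$. So the program derives $\mathsf{goal}$ on $P$, and hence on $D$. ∎

### C.3 Proof of Theorem 7

**From covers to circuits.** Let $W$ cover $D$. Each $P\in\mathcal Q$ has finitely many tree decompositions in which no bag is contained in an adjacent one, and these suffice to witness locality. For each of them, assign every fact of $P$ to one bag containing its elements.

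Create a gate for each bag and each assignment to that bag whose image is in $W$. It multiplies the facts assigned to the bag, taken as $0$ if absent from $D$, with one message from each child. The message is the sum of the child's gates that agree with the assignment on the shared variables. Each message is computed only once.

There are $O(|W|)$ assignments, and each enters one message. Summing the root gates gives a circuit of size $O(|W|)$ whose monomials are those of the $W$-local matches. It computes $\mathcal Q$ over $\mathbb B$.

**Finding a cover.** Start with $W=\{\emptyset\}$. While some $M\in\mathcal Q[D]$ violates the covering condition, add all subsets of $\mathrm{el}(M)$. A fixed optimal cover satisfies the condition for $M$, so each step adds one of its members that was missing. The process ends with $|W|\le 1+2^k\mathrm{cov}(D)$.

**The lower bound.** We regard $\mathcal Q$ as a guarded OMQ with empty ontology. Let $A$ be a database with at most $k$ elements, and $\mathcal B$ a non-empty subset-closed family of subsets of $\mathrm{el}(A)$. Let $\mathcal C(A,\mathcal B)$ consist of the databases that have a match in $A$ and a tree decomposition whose bags this match sends injectively onto members of $\mathcal B$.

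Whenever this class has only negative members, Lemma 6 gives a negative database $B(A,\mathcal B)$ to which they all map. Up to renaming there are finitely many such pairs $(A,\mathcal B)$.

Let $F$ be an optimal circuit, with $s$ gates; we may pad it so that $s\ge2$. Then $s\le|D|^{O(1)}$. Apply Lemma 1 with the Boolean test of each $B(A,\mathcal B)$. Let $W$ consist of the subsets of size at most $k$ of all resulting sets $L(g)$. Then $|W|=O(s\log^{k^2}s)$, and it suffices to show that $W$ covers $D$.

Let $A$ be the set of facts of some $M\in\mathcal Q[D]$, and let $\mathcal B=\{U\in W\mid U\subseteq\mathrm{el}(A)\}$. Suppose that $\mathcal C(A,\mathcal B)$ has only negative members. Since $F$ accepts $A$, it has a monomial over $A$. The lift of this monomial lies in $\mathcal C(A,\mathcal B)$ and so maps to $B(A,\mathcal B)$. By Lemma 1, some monomial of $F$ maps there too. This is impossible, as that monomial is positive.

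So some $P\in\mathcal Q$ maps to a member of $\mathcal C(A,\mathcal B)$. The preimages of its bags form a tree decomposition of $P$. This decomposition shows that the composed match of $P$ in $A$ is $W$-local. ∎

### C.4 Proof of Corollary 8

For a self-join-free $q$, the only match that uses only facts of $h(q)$ is $h$ itself. A cover therefore makes every match local. The circuit above then has exactly the monomials of the query, and works over every absorptive semiring. Conversely, a circuit over $\mathbb K$ is correct over its subsemiring $\{0,1\}$. By Theorem 7, it remains to estimate $\mathrm{cov}(D)$.

**Upper bound.** Run the greedy algorithm. For each match $h$ that it selects, record the family of sets $U$ such that $h|_U$ differs from the restrictions of all earlier selected matches. This family contains a bag of every tree decomposition, because $h$ was not local.

A constant fraction of the selected matches, say $j$ of them, have the same family. Let $X$ be uniform on these. Then $H(X_U)=\log j$ for each $U$ in the family, and each atom has entropy at most $\log N$. Hence $j\le N^{\mathrm{entw}(q)}$, and $\mathrm{cov}(D)=O(N^{\mathrm{entw}(q)})$.

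**Lower bound.** By continuity it suffices to consider $X$ with rational probabilities. Let $\theta$ and $\gamma$ be the numerator and denominator for $X$ in the definition of $\mathrm{entw}(q)$. Let $t$ be a multiple of the common denominator of the probabilities.

Consider the sequences $(x^1,\dots,x^t)$ of assignments whose empirical distribution is that of $X$. Each gives a map $h:v\mapsto(v,x^1_v,\dots,x^t_v)$. Let $D_t$ consist of the facts of all patterns $h(q)$.

For a uniformly random sequence, symmetry and Stirling's formula show that $h|_U$ is uniform on $2^{tH(X_U)-O(\log t)}$ values. In particular, $|D_t|=O(2^{t\gamma})$. The set $h(U)$ determines $h|_U$.

A cover $W$ must contain, for each $h$, a set $h(U)$ with $H(X_U)\ge\theta$. A union bound gives $|W|\ge2^{t\theta-O(\log t)}$. Taking $t=(\log N)/\gamma-O(1)$ gives $\mathrm{cov}(D_t)\ge N^{\theta/\gamma-o(1)}$ with $|D_t|\le N$. Finally, $\theta/\gamma$ can be chosen arbitrarily close to $\mathrm{entw}(q)$. ∎

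## D Proofs for Section 6

### D.1 Proof of Proposition 9

Clearly $\mathrm{Ent}(D)\subseteq\mathcal Q[D]$. Conversely, let $\mu\in\mathrm{Ent}(D')$, let $h$ be a match of $\mu$ in $D$, and let $\mathcal J$ be a model for $D$. Extend $h$ arbitrarily to all individuals. Call a monomial over $D'$ *foreign* if it contains a fact that does not occur in $\mu$.

Define $\mathcal I$ on the domain of $\mathcal J$ by $a^{\mathcal I}=h(a)^{\mathcal J}$. In $\mathcal I$, every tuple belongs to every predicate with every foreign annotation. It belongs with a non-foreign annotation $\mu'$ exactly when it does so in $\mathcal J$ with annotation $h(\mu')$.

Then $\mathcal I$ is a model for $D'$. Any requirement of an assertion or inclusion whose conclusion has a foreign annotation holds trivially. All other requirements transfer from $\mathcal J$.

Hence $q$ has a match in $\mathcal I$ with annotation $\mu$. This match uses no foreign annotation, so it gives a match in $\mathcal J$ with annotation $h(\mu)$. Thus $h(\mu)\in\mathrm{Ent}(D)$. ∎

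### D.2 Proof of Theorem 11

There are finitely many possibilities for the set of axioms in force, so we fix one. In the canonical model, each anonymous element lies in a tree below one individual, and roles connect it only to its parent and children. Individuals outside $D$ and $q$ are interchangeable and unconnected to other individuals, so we keep just one of them.

**Schemes.** Let $p(x)$ be a constant-free CQ with at most $\max(1,|q|)$ atoms and a distinguished variable $x$, which need not occur in it. A *scheme* for $p$ is an expression
$$\zeta\,A_1(x)^{e_1}\cdots A_j(x)^{e_j}.$$
Here $\zeta$ is a monomial in the $z_\alpha$, the $A_i$ are concept names that may repeat, and $e_i\ge0$. We require the following in every model of the axioms: whenever an element $d$ belongs to each $A_i$ with an annotation $\kappa_i$, the query $p(d)$ holds with annotation $\zeta\prod_i\kappa_i^{e_i}$.

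One scheme is *below* another if its monomial $\zeta$ divides that of the other, and its factors inject into those of the other, preserving concept names and not decreasing exponents. By the lemmas of Dickson and Higman, the schemes for $p$ have a finite basis.

Consider a finite stage of the chase and an individual $a$. Let $(A_i,\kappa_i)$ list the annotated concept memberships of $a$ at this stage. The steps that have added tuples involving elements below $a$ used only these memberships, $\top$, and the results of such steps. They can be replayed in any model, from any element that belongs to the $A_i$. Each resulting annotation is a fixed product of axiom labels and of the starting annotations.

Therefore every match of $p(a)$ at this stage that stays in the tree of $a$, and uses no role tuple between individuals, has its annotation given by a scheme applied to the $\kappa_i$. The same holds for a membership $B(a)$ added by the next step, unless that step applies $\exists R.A\sqsubseteq B$ with an individual as witness.

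**Rules with exponents.** A rule $\beta\leftarrow\zeta\,\beta_1^{e_1}\cdots\beta_j^{e_j}$ derives the annotation $\zeta\prod_i\kappa_i^{e_i}$ for $\beta$ from annotations $\kappa_i$ for the $\beta_i$. Variables range over the individuals we have kept. We use the following finite set of rules.

1. The role inclusions and the axioms $\exists R.A\sqsubseteq B$, read as rules with their labels and with exponents $1$.
2. For each basis scheme for a query $B(x)$, the rule with this body and head $B(x)$.
3. For each $p$ and each basis scheme for $p$, the rule with this body and head $G_p(x)$, where $G_p$ is fresh.
4. The rules $\mathsf{goal}\leftarrow q_0\,G_{p_1}(x_1)\cdots G_{p_j}(x_j)$. Here $q_0,p_1(x_1),\dots,p_j(x_j)$ partition the atoms of a query obtained from $q$ by identifying variables with each other or with constants. Each $p_i$ is non-empty, and its terms other than $x_i$ are variables occurring in no other part.

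By the definition of schemes, all derived annotations hold in the canonical model. Conversely, every annotation of a fact about individuals in that model is divisible by a derived one. This follows by induction on the chase, using the replay argument and replacing each scheme by a basis scheme below it.

The same holds for $q$. Given a match, identify the terms sent to the same individual, put the atoms sent to individuals in $q_0$, and group the other atoms by their trees. So the annotations derived for $\mathsf{goal}$ have the same minimal members as $\mathrm{Ent}(D)$.

**The circuit.** Ground the rules, and let $n$ be the number of ground atoms. A premise with exponent $0$ only needs to be derivable, which ordinary Datalog evaluation decides in polynomial time. Delete the ground rules in which such a premise fails, and delete these premises from the others.

All remaining exponents are positive. If an atom repeats along a branch of a derivation, cutting out the part in between therefore gives a divisor of the original annotation. So derivations of height at most $n$ suffice.

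Let $X(\beta,i,e)$ be the sum of $\mu^e$ over the annotations $\mu$ derived for $\beta$ with height at most $i$. Then $X(\beta,0,e)$ is $\beta^e$ if $\beta\in D$ and $0$ otherwise, and
$$X(\beta,i+1,e)=X(\beta,0,e)\oplus\bigoplus_{\beta\leftarrow\zeta\beta_1^{e_1}\cdots\beta_j^{e_j}}\zeta^e\otimes\bigotimes_{u=1}^{j}X(\beta_u,i,e\,e_u).$$

To compute $X(\mathsf{goal},n,1)$, we only need exponents $e$ that are products of at most $n$ numbers from a fixed finite set. There are polynomially many of these, and each is at most $2^{O(n)}$. The required powers of facts are computed by repeated squaring. The recurrence thus gives the circuit in polynomial time. ∎
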